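\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Twisted holomorphic symplectic forms]
{Twisted holomorphic symplectic forms:\\ a short proof of Istrati's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact K\"ahler manifold of complex dimension greater than two carry a
nondegenerate holomorphic 2-form with coefficients in a line bundle. Istrati
proved that each K\"ahler class then contains a unique locally hyperk\"ahler
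metric, and that this metric makes the form parallel. We obtain her theorem from
two traces of one curvature identity, the Calabi--Yau theorem and a polar
decomposition. We also recover the finite cyclic hyperk\"ahler cover, without
using any splitting theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a rigidity property of nondegenerate holomorphic
2-forms with coefficients in a line bundle $L$. When $L$ is trivial, a compact
K\"ahler manifold with such a form is hyperk\"ahler, by Beauville \cite{b}. For
symmetric forms, allowing a nontrivial $L$ produces manifolds with $c_1\neq0$,
such as the quadrics \cite{ko}. Istrati \cite{i} discovered that for skew forms
this cannot happen in dimension greater than two: $L$ is flat and the manifold
is locally hyperk\"ahler. Biswas and Dumitrescu \cite{bd} later applied her
result, and her argument for the vanishing of $c_1$, to holomorphic
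$\mathrm{GL}_2(\CC)$-structures.

The proof in \cite{i}, the only one we know of, has three stages. First, a
Lefschetz-type splitting of the sheaf $\Omega^3$ gives local 1-forms which
trivialize a \v Cech cocycle, and Hodge theory turns this into $c_1(L)=0$. Next,
Yau's theorem and a Weitzenb\"ock formula make the form parallel. Last, the
hyperk\"ahler structure is found on the universal cover, by means of the
theorems of Cheeger--Gromoll, de Rham, Berger and Beauville.

Our proof goes as follows. We take any K\"ahler metric and apply $\db$ to the
coordinate expression of $\nabla\omega$, where $\omega$ is the twisted form.
This gives one identity, (\ref{key}) below. Its trace with respect to $\omega$
shows that the Ricci form is exact, so Yau's theorem applies. Its trace with
respect to the Ricci-flat metric shows that $\nabla\omega=0$. The two missing
complex structures are then given by an explicit formula in $\omega$. The only
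deep result used is Theorem \ref{yau}. Some form of it is unavoidable, since
the conclusion asserts the existence of Ricci-flat metrics even when $L$ is
trivial. The sheaf splitting, \v Cech cohomology, the Hodge decomposition and
the four theorems of the last stage are not needed.

The techniques themselves are classical. The second trace is Bochner's method,
which is also used in \cite{b} and \cite{i}. The polar decomposition is the
linear algebra behind the fact that $\mathrm{Sp}(m)$ is a maximal compact
subgroup of $\mathrm{Sp}(2m,\CC)$; for the holonomy version of this step, see
\cite{b} and \cite{oo}. The first trace rests on the symmetry of the Atiyah
class of the tangent bundle, which Kapranov \cite{k} exploited for untwisted
symplectic forms. Its relation to Istrati's first stage is explained in Remark
\ref{conn}.

The theorem is proved in Section 2. In Section 3, which is not needed for that
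proof, we deduce Istrati's description of these manifolds as finite cyclic
quotients.

\medskip

We now fix the terminology and state the result that we take for granted. All
manifolds are connected.

\begin{definition}
A K\"ahler manifold $(M,I,g)$ is \emph{hyperk\"ahler} if it has parallel
orthogonal complex structures $J,K$ with $IJ=-JI=K$. Following \cite{i}, it is
\emph{K\"ahler locally hyperk\"ahler (Klh)} if some rank two real subbundle of
$\mathrm{End}_\RR(TM)$ is spanned, near each point, by such a pair $J,K$.
\end{definition}

\begin{theorem}[Calabi \cite{c}, Yau \cite{y}]\label{yau}
If a compact K\"ahler manifold $M$ has $c_1(M)=0$ in $H^2(M,\RR)$, then each
K\"ahler class contains exactly one Ricci-flat K\"ahler metric.
\end{theorem}

\section{The locally hyperk\"ahler metric}

\begin{definition}
A \emph{twisted holomorphic symplectic manifold} $(M,I,L,\omega)$ consists of a
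compact complex manifold $(M,I)$, a holomorphic line bundle $L$, and a section
$\omega\in H^0(M,\Omega^2_M\otimes L)$ which is nondegenerate at every point.
\end{definition}

The complex dimension of $M$ is then even, say $n=2m$, and $\omega^m$ identifies
$L^m$ with $K_M^*$. A K\"ahler metric $g$ therefore induces a Hermitian metric
on $L$, namely the $m$-th root of the metric of $K_M^*$. Its Chern connection is
the \emph{connection induced by $g$ on $L$}. We write $\nabla$ for this
connection, for the Levi-Civita connection, and for their tensor products.

The following is \cite[Theorem 2.7]{i}.

\begin{theorem}[Istrati]\label{main}
Let $(M,I,L,\omega)$ be a twisted holomorphic symplectic manifold of complex
dimension $2m$, $m>1$, and let $\alpha\in H^2(M,\RR)$ be a K\"ahler class. Then
$\alpha$ contains exactly one K\"ahler metric $g$ for which $(M,I,g)$ is Klh.
The connection induced by $g$ on $L$ is flat, and $\nabla\omega=0$.
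\end{theorem}

\begin{proof}
Let $g$ be any K\"ahler metric for the moment, with K\"ahler form $\kappa$. We
work in holomorphic coordinates and sum over repeated indices. The Christoffel
symbols satisfy $\Gamma^p_{jk}=\Gamma^p_{kj}$ and
$\Gamma^p_{jp}=\partial_j\log\det g$. The curvature, the Ricci tensor and the
Ricci form are
\[
R^p_{jk\bar q}=-\partial_{\bar q}\Gamma^p_{jk},\qquad
R_{j\bar q}=R^p_{jp\bar q},\qquad
\rho=iR_{j\bar q}\,dz^j\wedge d\bar z^q .
\]
The form $\rho$ is closed and represents $2\pi c_1(M)$. The usual K\"ahler
symmetries give
\begin{equation}\label{sym}
R^p_{jk\bar q}=R^p_{kj\bar q},\qquad
g^{j\bar q}R^p_{jk\bar q}=g^{p\bar q}R_{k\bar q}.
\end{equation}

By extracting an $m$-th root, choose a local holomorphic frame $\sigma$ of $L$
with $\omega^m=dz^1\wedge\dots\wedge dz^n\otimes\sigma^m$. Then
$|\sigma|^2=(\det g)^{1/m}$, so $\nabla_j\sigma=\frac1m\Gamma^p_{jp}\sigma$, and
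$L$ has curvature $-\frac im\rho$. Write
$\omega=\frac12\omega_{kl}\,dz^k\wedge dz^l\otimes\sigma$. The components of
$\nabla_j\omega$ are
\begin{equation}\label{nabla}
\nabla_j\omega_{kl}=\partial_j\omega_{kl}-\Gamma^p_{jk}\omega_{pl}
-\Gamma^p_{jl}\omega_{kp}+\tfrac1m\Gamma^p_{jp}\omega_{kl}.
\end{equation}
The $\omega_{kl}$ are holomorphic, so applying $\partial_{\bar q}$ gives
\begin{equation}\label{key}
\partial_{\bar q}\nabla_j\omega_{kl}
=R^p_{jk\bar q}\,\omega_{pl}+R^p_{jl\bar q}\,\omega_{kp}
-\tfrac1mR_{j\bar q}\,\omega_{kl}.
\end{equation}

\medskip\noindent\emph{The trace with respect to $\omega$.}
Let $\omega^{jk}$ be the inverse matrix, so that
$\omega^{jk}\omega_{kl}=\delta^j_l$. It is skew, and its entries are the
components of a holomorphic section of $\bigwedge^2T^{1,0}M\otimes L^*$. Hence
\[
\theta:=\omega^{jk}\,\nabla_j\omega_{kl}\;dz^l
\]
is a global smooth $(1,0)$-form on $M$. Contract (\ref{key}) with $\omega^{jk}$.
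The first term on the right disappears, because $R^p_{jk\bar q}$ is symmetric in
$j,k$. The second gives $R_{l\bar q}$ and the third $-\frac1mR_{l\bar q}$. Thus
\begin{equation}\label{theta}
\db\theta=i\left(1-\tfrac1m\right)\rho .
\end{equation}
In particular, the $(2,0)$-form $\beta=\partial\theta=d\theta-\db\theta$ is
closed. By type considerations and Stokes' theorem,
\[
\int_M\beta\wedge\bar\beta\wedge\kappa^{n-2}
=\int_Md\theta\wedge\bar\beta\wedge\kappa^{n-2}=0 .
\]
The first integrand is a positive constant times $|\beta|^2\kappa^n$, so
$\beta=0$. Therefore $i(1-\frac1m)\rho=d\theta$, and since $m>1$ we get
$c_1(M)=0$ in $H^2(M,\RR)$.

\medskip\noindent\emph{The trace with respect to $g$.}
From now on, $g$ is the Ricci-flat metric in $\alpha$ given by Theorem
\ref{yau}. Then $L$ is flat, its curvature being $-\frac im\rho$. Contract
(\ref{key}) with $g^{j\bar q}$. By (\ref{sym}), all three terms on the right
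vanish, so $g^{j\bar q}\nabla_{\bar q}\nabla_j\omega=0$. As
$\nabla_{\bar q}\omega=0$, we obtain
\[
g^{j\bar q}\partial_{\bar q}\partial_j|\omega|^2
=g^{j\bar q}\partial_{\bar q}\langle\nabla_j\omega,\omega\rangle
=g^{j\bar q}\langle\nabla_j\omega,\nabla_q\omega\rangle .
\]
The left side is a constant multiple of the Laplacian of $|\omega|^2$, so its
integral is zero. The right side is nonnegative and vanishes only where
$\nabla\omega$ does. Hence $\nabla\omega=0$.

\medskip\noindent\emph{The complex structures.}
Let $s$ be a local parallel unit frame of $L$ and write $\omega=\omega_s\otimes
s$. The $(2,0)$-form $\omega_s$ is parallel. Define a real endomorphism $A$ of
$TM$ by
\[
g(AX,Y)=\operatorname{Re}\omega_s(X,Y).
\]
Then $A$ is parallel and skew. Since
$\omega_s(IX,Y)=\omega_s(X,IY)=i\omega_s(X,Y)$ and $\omega_s$ is nondegenerate,
$A$ anticommutes with $I$ and is invertible. So $-A^2$ is symmetric, positive
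definite and parallel, and it commutes with $A$ and $I$. Its positive square
root has the same properties. Consequently
\begin{equation}\label{JK}
J:=A\,(-A^2)^{-1/2}
\end{equation}
is parallel and skew, anticommutes with $I$, and satisfies $J^2=-1$. Thus $J$
and $K:=IJ$ are parallel orthogonal complex structures with $IJ=-JI=K$.

Any other parallel unit frame is locally $e^{-it}s$, with $t$ a real constant.
This change replaces $A$ by $Ae^{tI}$ and leaves $A^2$ unchanged. So it replaces
$J$ by $(\cos t)J-(\sin t)K$ and $K$ by $(\sin t)J+(\cos t)K$. The plane
$\RR J\oplus\RR K$ is therefore globally defined, and $(M,I,g)$ is Klh.

\medskip\noindent\emph{Uniqueness.}
Let $g'$ be a Klh metric in $\alpha$, with local complex structures $J',K'$. The
form $g'(J'\cdot,\cdot)+ig'(K'\cdot,\cdot)$ is parallel, nondegenerate and of
type $(2,0)$, so its $m$-th power is a local parallel frame of $K_M$. Hence $g'$
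is Ricci-flat, and $g'=g$ by Theorem \ref{yau}.
\end{proof}

\begin{remark}\label{conn}
Contracting (\ref{nabla}) with $\omega^{jk}$ gives, for any K\"ahler metric,
\[
\theta\otimes\sigma=(m-1)(D\sigma-\nabla\sigma),\qquad\text{where}\quad
D\sigma:=\frac{1}{m-1}\,\omega^{jk}\partial_j\omega_{kl}\,dz^l\otimes\sigma .
\]
For a Ricci-flat metric we have $\theta=0$, so $\nabla=D$ on $L$. This is an
explicit formula for the flat connection, and it shows again that this
connection is independent of $\alpha$, as in \cite[Remark 2.10]{i}. By that same
remark, $D$ is the connection which Istrati builds from the splitting of
$\Omega^3$. So the two proofs detect $c_1(M)=0$ through the same underlying
object, but ours never has to construct or glue it.
\end{remark}

\section{Finite cyclic quotients}

Istrati's description of twisted holomorphic symplectic manifolds as quotients
\cite[Proposition 3.1]{i} is obtained there from the product decomposition of a
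finite cover. It too can be proved without a decomposition.

We use two classical facts about a compact Riemannian manifold; see
\cite[Chapter 1]{be}. Its isometry group is a compact Lie group
(Myers--Steenrod). If it is Ricci-flat, its Killing fields and its harmonic
1-forms are parallel (Bochner). The next lemma is a standard consequence, and
the idea of its proof goes back to Calabi \cite{c}.

\begin{lemma}\label{loops}
On a compact Ricci-flat manifold, the loops with trivial holonomy generate a
subgroup of finite index in $H_1(M,\ZZ)$.
\end{lemma}

\begin{proof}
The Killing fields are exactly the parallel fields, and these commute. So the
identity component of the isometry group is a torus, and its Lie algebra is
spanned by fields $X$ whose flow satisfies $\varphi_1=\mathrm{id}$. For such an
$X$, consider the loop $c_X(t)=\varphi_t(x)$, $0\le t\le1$, at a fixed point $x$
of $M$. Since $\nabla X=0$, parallel transport along $c_X$ is $d\varphi_t$. So
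$c_X$ has trivial holonomy.

A harmonic 1-form $a$ is parallel, so its period on $c_X$ is the constant
$a(X)$. If all these periods vanish, then $a$ kills every parallel field,
including its own dual, and $a=0$. Hence the loops $c_X$ span $H_1(M,\RR)$. The
lemma follows, as $H_1(M,\ZZ)$ is finitely generated.
\end{proof}

\begin{proposition}[Istrati]
Let $M$ be a compact K\"ahler manifold of complex dimension $2m>2$. Then $M$ is
twisted holomorphic symplectic if and only if $M=M'/G$, where $M'$ is compact
hyperk\"ahler and $G$ is a finite cyclic group acting freely and
holomorphically, and preserving the line spanned by a holomorphic symplectic
form $\omega'$.
\end{proposition}

\begin{proof}
Given $(L,\omega)$, take $g$ as in Theorem \ref{main}, and let
$\chi:\pi_1(M)\to\mathrm U(1)$ be the holonomy of the flat bundle $L$. The
character $\chi^m$ is the holonomy of $K_M^*$. It factors through $H_1(M,\ZZ)$,
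so it has finite image by Lemma \ref{loops}. Hence the image $G$ of $\chi$ is
finite, and therefore cyclic. On the cover $M'$ associated with $\ker\chi$, the
pullback of $L$ has a global parallel unit frame $s$. Formula (\ref{JK}) then
makes $M'$ hyperk\"ahler. The group $G$ multiplies $s$ by constants, so it does
the same to $\omega':=\omega_s$.

Conversely, if $\gamma^*\omega'=\lambda(\gamma)\omega'$ for $\gamma\in G$, let
$L$ be the quotient of $M'\times\CC$ by
$\gamma(x,t)=(\gamma x,\lambda(\gamma)t)$. Then $\omega'$ descends to a
nondegenerate holomorphic $L$-valued 2-form on $M$.
\end{proof}

\section{Final remarks}

\begin{remark}
The hypothesis $m>1$ enters the proof of Theorem \ref{main} only through the
factor $1-\frac1m$ in (\ref{theta}). It cannot be dropped, because on any
compact complex surface the identity of $K_M$ is a nondegenerate 2-form with
values in $K_M^*$.
\end{remark}

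\begin{remark}
Identity (\ref{key}) also locates the difference between skew and symmetric
forms. It holds just as well for a holomorphic conformal structure, with
$\frac1m$ read as $\frac2n$. But the inverse matrix is then symmetric, and its
contraction with $R^p_{jk\bar q}$ has no reason to vanish. It is this term which
allows the quadrics to have positive first Chern class.
\end{remark}

\end{document}
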